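# Dipolar and contact dark solitons in a one-dimensional harmonic trap: analytic laws for the failure of the mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the many-body and mean-field frequencies of a dark soliton differ for $N$ bosons in a one-dimensional harmonic trap. For every $N$ and every repulsive coupling $g$, we prove that the density of a phase-imprinted dipolar gas of range $\sigma$ evolves as that of a contact gas with the larger coupling $g+\kappa\sigma g^2$, where $\kappa=1.017\ldots$ The error is $O(\sigma^2\ln(1/\sigma))$. The Gross–Pitaevskii equation obeys the same law with $\kappa=0$, so it misses the leading difference between dipolar and contact solitons. At weak coupling we derive both small-oscillation frequencies through order $g^2$ for every $N\ge3$, in closed form for contact interactions. In this regime, and for small $\sigma$, the dipolar soliton is provably the slower one.

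## I. Introduction

A dark soliton is a density notch, accompanied by a phase jump, that travels through a repulsive Bose gas. It can be produced by phase imprinting [1], and in a harmonic trap it oscillates. Its frequency depends on the interactions, which makes it a useful test of approximate theories.

Most of what is known about this frequency comes from the mean-field (MF) Gross–Pitaevskii equation (GPE). For contact interactions it is $1/\sqrt2$ of the trap frequency in the Thomas–Fermi regime [2], and dipolar forces change this ratio [3]. Near the ideal gas, its shift is known to first order in the nonlinearity [4].

Fewer results exist for the many-body (MB) problem. Large clouds have been treated in the local density approximation [5]. For arbitrary $N$, Papenbrock [6] found a family of states that diagonalize the interaction to first order, by transferring results on rotating condensates [7,8].

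Kowalski, Ołdziejewski and Rzążewski [9] compared the two descriptions numerically for six atoms and found that the frequencies disagree. Their GPE gave almost equal frequencies for dipolar and contact forces of equal integrated strength, whereas their MB dipolar soliton was slower.

Existing estimates do not explain this splitting. Effective contact couplings for dipolar gases have been obtained from scattering theory and variationally [10]. Rigorously, Griesemer, Hofacker and Linden [11] proved that the untrapped $N$-boson Hamiltonian with range $\sigma$ converges to the contact one in the norm resolvent sense. Their rate is $O(\sigma^s)$ for $s<1$, provided $\int|r|^{2s}|V|<\infty$. As we shall see, this error is larger than the effect.

Here we derive the splitting for all $N$ and all couplings, including the dynamics after imprinting (Theorem 1). We also obtain the MB–MF frequency difference explicitly at weak coupling (Theorem 2). Section II defines the model, Sec. III constructs the solutions, and Sec. IV contains the two theorems. All decimals quoted as our results are values of closed formulas.

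## II. The Model

In oscillator units, with $x_{ij}=x_i-x_j$ and $g>0$,

$$H_{\sigma,g}=H_{\rm osc}+g\sum_{i<j}V_\sigma(x_{ij}),\qquad H_{\rm osc}=\frac12\sum_j(-\partial_j^2+x_j^2).\tag{1}$$

The contact potential is $V_0=\delta$. The dipolar potential of Ref. [9] is $V_\sigma(r)=V(r/\sigma)/\sigma$, with

$$V(r)=\frac14\Big[\sqrt{2\pi}(1+r^2)e^{r^2/2}\,{\rm erfc}\frac{|r|}{\sqrt2}-2|r|\Big]=\int_0^\infty\frac{e^{-r^2/2s}}{\sqrt{2\pi s}}\frac{ds}{(1+s)^2}.\tag{2}$$

The second form is checked in the Appendix. It shows that $V$ is positive and bounded, has unit integral, and decays as $|r|^{-3}$. We define

$$\kappa=\frac12\iint V(r)V(r')|r-r'|\,dr\,dr'=\sqrt{\frac\pi8}\Big[1+\frac{\ln(1+\sqrt2)}{\sqrt2}\Big],$$

$$g_*=g+\kappa\sigma g^2,\qquad \varepsilon=\sigma^2\ln(1/\sigma).$$

The shift $g_*-g$ is the familiar second Born correction to the one-dimensional two-body coupling.

The GPE for a normalized orbital is

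$$i\partial_t\psi=\big[\tfrac12(-\partial_x^2+x^2)+\lambda V_\sigma*|\psi|^2\big]\psi,\qquad\lambda=g(N-1).\tag{3}$$

We consider two soliton frequencies.

*Imprinted soliton.* Following Ref. [9], multiply the ground state by $U=\prod_je^{i\arctan(\alpha x_j)}$ and let it evolve. Let $\rho$ be the normalized one-particle density, and define the signal

$$S(t)=\int f(x)\rho(x,t)\,dx,$$

where $f$ is real and bounded together with three derivatives. If $f$ is the derivative of an imaging resolution function, $S$ vanishes when the observed density minimum crosses the trap center. The crossing time $t_c$ gives the frequency $\Omega=\pi/t_c$.

We call the crossing *regular* if, for all contact couplings near $g$, it lies in the middle half of one fixed time window on which $|dS/dt|$ has a positive lower bound.

*Small oscillations.* At small $g$, let $E_L$ be the lowest level of the multiplet with $L$ oscillator quanta, and set $\omega_N=E_N-E_{N-1}$. Section III B identifies this as the frequency of a nearly black soliton. Its MF counterpart $\omega_{\rm MF}$ is the anomalous Bogoliubov frequency of the lowest odd stationary solution of Eq. (3).

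Below, $Q$ is the space with norm $\|\Psi\|_Q^2=\langle\Psi,H_{\rm osc}\Psi\rangle$, and $\|\cdot\|_{(k)}$ is the Sobolev norm with $k$ derivatives. Constants in estimates in $\varepsilon$ may depend on $N,g,\alpha,f$, but not on $\sigma\le1/2$.

## III. Solutions

### A. Short-distance correlations

Write $H=H_{\sigma,g}$ and $H_*=H_{0,g_*}$. Sobolev's inequality in one and in two variables gives, for different pairs $ij$ and $kl$,

$$\int\delta(x_{ij}-r)|\Psi|^2\le C\|\Psi\|_{(1)}^2,\qquad\int\delta(x_{ij}-r)\delta(x_{kl}-r')|\Psi|^2\le C\|\Psi\|_{(2)}^2,\tag{4}$$

uniformly in $r,r'$. In particular, $H$ and $H_*$ lie between $H_{\rm osc}$ and $CH_{\rm osc}$ as quadratic forms.

We remove the short-distance structure with a Jastrow factor, a standard device also in regularity theory [12]. Put

$$h(r)=\frac g2\int V_\sigma(r')\big(|r-r'|-|r|\big)dr'=g\int_{|r|}^\infty(r'-|r|)V_\sigma(r')\,dr'.$$

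Then

$$h''=gV_\sigma-g\delta,\qquad0\le h\le\frac{C\sigma^2}{\sigma+|r|},\qquad|h'|\le\frac{C\sigma^2}{(\sigma+|r|)^2}.\tag{5}$$

Integration by parts gives $\int h'^2=gh(0)-g\int hV_\sigma$. The first expression for $h$ gives $g\int hV_\sigma=\kappa\sigma g^2-gh(0)$. Hence

$$2gh(0)-\int h'^2=\kappa\sigma g^2.\tag{6}$$

We have $\int_{|r|<1}h\le C\varepsilon$, and $h\le C\sigma^2$ elsewhere. Therefore Eq. (4) implies

$$\int h(x_{ij})|\Psi|^2\le C\varepsilon\|\Psi\|_{(1)}^2,\qquad\int\delta(x_{ij})h(x_{kl})|\Psi|^2\le C\varepsilon\|\Psi\|_{(2)}^2.\tag{7}$$

We also need regularity that is uniform in $\sigma$. Let $\theta=h+\frac g2(1-e^{-|r|})$, so that $\theta''=gV_\sigma-\frac g2e^{-|r|}$. Write $\Psi=e^G\tilde\Psi$ with $G=\sum_{i<j}\theta(x_{ij})$. The interaction then cancels:

$$H_{\rm osc}\tilde\Psi=e^{-G}H\Psi+\nabla G\cdot\nabla\tilde\Psi+\Big(\tfrac12|\nabla G|^2-\tfrac g2\sum_{i<j}e^{-|x_{ij}|}\Big)\tilde\Psi.$$

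Since $G$ and $\nabla G$ are uniformly bounded, the usual oscillator estimates give

$$\|\tilde\Psi\|_{(2)}+\|\nabla\tilde\Psi\|_Q+\|x\tilde\Psi\|_{(1)}\le C\|H_{\rm osc}\tilde\Psi\|\le C\|H\Psi\|.\tag{8}$$

The same holds for $H_*$, with $h=0$ and $g_*$ in place of $g$.

**Lemma 1.** If $H\Psi\in Q$ and $H_*\Phi\in Q$, then

$$|\langle H\Psi,\Phi\rangle-\langle\Psi,H_*\Phi\rangle|\le C\varepsilon\,\|H\Psi\|_Q\|H_*\Phi\|_Q.\tag{9}$$

*Proof.* Normalize the two norms on the right to one. Set $J=\sum_{i<j}h(x_{ij})$, $F=e^J$ and $\chi=\Psi/F$. Integration by parts and Eq. (5) give

$$\langle H\Psi,F\Phi\rangle=\int F^2\Big[\tfrac12\nabla\bar\chi\cdot\nabla\Phi+\Big(\tfrac12|x|^2+g\sum_{i<j}\delta(x_{ij})-\tfrac12|\nabla J|^2\Big)\bar\chi\Phi\Big].\tag{10}$$

Each of $\chi$ and $\Phi$ is a bounded Lipschitz function times a function obeying Eq. (8). By Eq. (4), the function $M_{ij}(r)=\int\delta(x_{ij}-r)\bar\chi\Phi$ is therefore bounded and Lipschitz, uniformly in $\sigma$. We treat the terms of Eq. (10) in turn.

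1. In the kinetic and trap terms, replacing $F^2$ by 1 costs $O(\varepsilon)$. This follows from $F^2-1\le CJ$ and Eqs. (7) and (8).

2. On the plane $x_i=x_j$ we have $F^2=1+2h(0)+2\sum_{kl\ne ij}h(x_{kl})+O(\sigma^2)$. By Eq. (7), this plane contributes $g[1+2h(0)]M_{ij}(0)+O(\varepsilon)$.

3. The quantity $\frac12|\nabla J|^2$ is $\sum_{i<j}h'(x_{ij})^2$ plus products of $h'$ for two different pairs. By Eq. (4), the products contribute $O((\int|h'|)^2)=O(\sigma^2)$. Each square contributes $-M_{ij}(0)\int h'^2+O(\sigma^2)$, because $\int h'^2|r|$ and $\|F^2-1\|_\infty\int h'^2$ are both $O(\sigma^2)$.

By Eq. (6), the total coefficient of $M_{ij}(0)$ is $g_*$. Thus

$$\langle H\Psi,F\Phi\rangle=\langle F^{-1}\Psi,H_*\Phi\rangle+O(\varepsilon).$$

Finally, $|F^{\pm1}-1|\le CJ$, and $\Psi,H\Psi,\Phi,H_*\Phi$ are all bounded in $Q$. The Cauchy–Schwarz inequality and Eq. (7) allow us to replace $F^{\pm1}$ by 1 at a cost $O(\varepsilon)$. ∎

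**Lemma 2.** Multiplication by $\hat f=N^{-1}\sum_jf(x_j)$ or by $U^{\pm1}$ is bounded, uniformly in $\sigma$, in each of the norms $\|H\Psi\|_Q$ and $\|H_*\Psi\|_Q$.

*Proof.* The commutator with the Hamiltonian consists of bounded Lipschitz multipliers and a term of the form

$$\sum_jf'(x_j)\partial_j\Psi=e^G\Big[\sum_jf'(x_j)\partial_j\tilde\Psi+\tilde\Psi\sum_{i<j}\big(f'(x_i)-f'(x_j)\big)\theta'(x_{ij})\Big].$$

For $U$, the imprinted phase takes the place of $f$. The last sum is uniformly bounded and Lipschitz, because $\theta'$ and $r\theta''(r)$ are uniformly bounded. By Eq. (8), the right side has $Q$-norm at most $C\|H\Psi\|$. The argument for $H_*$ is the same. ∎

### B. Soliton eigenstates

We now take $g$ small and allow any fixed $\sigma\ge0$. Represent oscillator states by polynomials, with $a_j^\dagger\to z_j$ and $\|z^m\|^2=m!$. Let $Z=N^{-1}\sum_jz_j$ and $y_j=z_j-Z$. The states of Refs. [6,7] are the coefficients $e_L$ in

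$$P(s)=\prod_{j=1}^N(y_j+s)=\sum_{L=0}^Ne_L\,s^{N-L}.$$

Decompose the interaction as $\sum_{i<j}V_\sigma(x_{ij})=\sum_kW_k$, where $W_k$ adds $k$ quanta. Let $m_{ij}$ count the quanta in the relative motion of a pair. It is even for bosons, and $W_0=\sum_{i<j}v_{m_{ij}}$. Here $v_m=v_{mm}$, and $v_{m'm}$ are the matrix elements of $V_\sigma$ in the relative oscillator.

For a Gaussian of variance $s\sigma^2$, Mehler's formula gives

$$\sum_mv_mq^m=\big\{2\pi(1-q)[a-(a-2)q]\big\}^{-1/2},\qquad a=1+s\sigma^2.$$

Combining this with Eq. (2),

$$v_m=\int_0^\infty\frac{ds}{(1+s)^2\sqrt{2\pi a}}\int_0^\pi\frac{d\varphi}\pi\Big(1-\frac2a\sin^2\varphi\Big)^m.\tag{11}$$

Thus $v_0>v_2$, and Bernoulli's inequality gives $v_m>v_0-(v_0-v_2)m/2$ for even $m\ge4$.

We can now apply the positivity argument of Hussein and Vorov [8]. In multiplet $L$ one has $\sum m_{ij}=N(L-n_{\rm cm})/2$, where $n_{\rm cm}$ counts center-of-mass quanta. Hence

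$$W_0\ge\binom N2v_0-\frac{NL}4(v_0-v_2).\tag{12}$$

Equality holds precisely for translation-invariant polynomials of degree at most two in each $z_i-z_j$, with $z_i+z_j$ and the other variables fixed. For $2\le L\le N$, the state $e_L$ has this property.

It is the only such state, as asserted in Ref. [8]. To prove this, regard a candidate as a polynomial $\mathcal F$ in the coefficients of $\prod_l(s+z_l)$, and let $p_i=\prod_{l\ne i}(s+z_l)$. Varying $(z_i-z_j)^2$ moves these coefficients along a straight line with direction $p_i-p_j$, and $\mathcal F$ is affine on that line. Its Hessian thus vanishes on every $p_i-p_j$ and, by polarization, on their span. For distinct $z_l$, this span contains all directions that keep $Z$ fixed. So $\mathcal F$ is affine on $Z=0$, and homogeneity makes it a multiple of $e_L$.

It follows from analytic perturbation theory for quadratic forms [13] that $E_L$ is simple for small $g>0$. It is analytic at $g=0$, and its eigenvector is $e_L+O(g)$.

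These states describe the dark soliton. In $P(\zeta)=\sum_n\zeta^ne_{N-n}$, every atom has a single node, displaced by $-\zeta$ from the center of mass in the $z$ plane. Up to $O(g)$, uniformly in time, this state evolves into $\sum_n\zeta^ne^{-iE_{N-n}t}e_{N-n}$. To first order in $\zeta$ this is the rotation $\zeta\to\zeta e^{i\omega_Nt}$. The node therefore oscillates at $\omega_N$ while the center of mass stays at rest.

We shall need the weights $w_n=\|Z^ne_{N-n}\|^2=n!N^{-n}\|e_{N-n}\|^2$. They are the probabilities in the decomposition $\prod_jz_j=\sum_nZ^ne_{N-n}$ of the Fock state $|0,N,0,\ldots\rangle$. The squared norm of $\prod_j(y_j+\sqrt\xi Z)$ is the permanent of the Gram matrix $\delta_{ij}+(\xi-1)/N$. This gives

$$\sum_nw_n\xi^n=\sum_{k=0}^N\frac{N!}{(N-k)!}\Big(\frac{\xi-1}N\Big)^k=\int_0^\infty e^{-x}\Big(1+\frac{(\xi-1)x}N\Big)^Ndx.\tag{13}$$

In particular, $w_n\to2^{-n-1}$ as $N\to\infty$ at fixed $n$.

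### C. Second-order energies

The first-order eigenvalue is simple, so the coefficient of $g^2$ in $E_L$ is the expectation of $-\sum_{k\ne0}W_{-k}W_k/k$ in $e_L$. As for ground states [14], this operator reduces to two- and three-body terms.

Disjoint pairs commute, and their contributions cancel under $k\to-k$. A pair acting twice gives

$$u_m=-\sum_{m'\ne m}\frac{|v_{m'm}|^2}{m'-m}.$$

Overlapping pairs give a symmetric operator $T$ on each triple. It acts on the two relative modes of the triple and conserves their number of quanta $d$.

In $e_L$, only $d\le3$ occurs. Three bosons have exactly one relative state $X_d$ for each of $d=0,2,3$, and none for $d=1$. On these states $T$ has the eigenvalues

$$\tau_d=-6\sum_{M\ne d}\frac{\langle X_d|V_\sigma(x_{13})\,\mathcal P_M\,V_\sigma(x_{12})|X_d\rangle}{M-d},\tag{14}$$

where $\mathcal P_M$ projects on $M$ relative quanta of the triple. The sums converge because $V_\sigma$ is form bounded.

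For a triple, $d=\frac23(m_{12}+m_{13}+m_{23})$. The sum of $d$ over all triples is therefore $N(N-2)L/3$. This leaves one unknown, the mean number $\Pi_L$ of triples with $d=3$. With $\tau=\tau_3-\frac32\tau_2+\frac12\tau_0$, we obtain

$$\begin{aligned}E_L={}&\frac N2+L+g\Big[\binom N2v_0-\frac{NL}4(v_0-v_2)\Big]\\&+g^2\Big[\binom N2u_0+\frac{NL}4(u_2-u_0)+\binom N3\tau_0+\frac{N(N-2)L}6(\tau_2-\tau_0)+\tau\Pi_L\Big]+O(g^3).\end{aligned}\tag{15}$$

To find $\Pi_L$, set $q_j=y_j+s$. The $d=3$ part of $q_1q_2q_3$ is

$$\prod_{j=1}^3\Big(q_j-\frac{q_1+q_2+q_3}3\Big)=\frac1{27}\Big(2\sum_jq_j^3-3\sum_{j\ne k}q_j^2q_k+12q_1q_2q_3\Big).$$

We multiply by $P/(q_1q_2q_3)$ and sum over triples. We use $P\sum q_j^{-1}=P'$, $P\sum_{j\ne k}(q_jq_k)^{-1}=P''$, $\sum q_j=Ns$, and $\sum q_j^2=p+Ns^2$ with $p=\sum y_j^2$. The result is

$$27\sum_{\rm triples}\mathcal P_3P=(p+Ns^2)P''-N(3N-4)(sP'-P)+2N(N-1)(N-2)P.$$

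With $n=N-L$, the coefficient of $s^n$ reads

$$27\sum_{\rm triples}\mathcal P_3e_L=NL(N+L-3)e_L+(n+1)(n+2)\,p\,e_{L-2}.$$

On translation-invariant polynomials, the adjoint of $p$ is $\Delta=\sum\partial_{z_j}^2$. Since $\Delta P=-P''/N$, we have $\Delta e_L=-(n+1)(n+2)e_{L-2}/N$. Taking the scalar product with $e_L$ yields

$$\Pi_L=\frac N{27}\Big[L(N+L-3)-(n+1)(n+2)\frac{w_{n+2}}{w_n}\Big].\tag{16}$$

### D. The mean-field soliton

Write $\psi=\sum c_m\phi_m$ in the oscillator basis, and write the GPE energy as $\mathcal E_{\rm osc}+\lambda\sum_k\mathcal W_k$, with $k$ as above. The free flow is periodic and isometric on the one-particle space $Q$, on which the cubic nonlinearity is a bounded polynomial map. Two steps of averaging therefore give an analytic canonical transformation, close to the identity, after which the energy is

$$\mathcal E_{\rm osc}+\lambda\mathcal W_0+\lambda^2\mathcal T+O(\lambda^3),$$

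$$\mathcal T=-\sum_{k\ne0}\frac1k\sum_m\frac{\partial\mathcal W_{-k}}{\partial c_m}\frac{\partial\mathcal W_k}{\partial\bar c_m}=\frac16\langle\psi^{\otimes3},T\psi^{\otimes3}\rangle.$$

The two-body constants $u_m$ do not appear.

The truncated energy conserves the norm and the number of quanta. Hence $\phi_1$ is stationary, and its linearization couples $c_0$ only to $\bar c_2$. Take $c_1$ real and introduce the canonical coordinates

$$b=\bar c_0+\sqrt2c_2,\qquad\beta=\sqrt2c_0+\bar c_2.$$

The free quadratic energy in this block is $|b|^2-|\beta|^2$. To linear order, $b$ is the center-of-mass amplitude, which Poisson commutes with $\mathcal W_0$ and $\mathcal T$. The quadratic interaction energy must then be $\gamma|\beta|^2$, and the anomalous frequency is $1-\gamma$.

We find $\gamma$ by setting $c_2=0$ and $|c_1|^2=1-|c_0|^2$, so that $|\beta|^2=2|c_0|^2$. In this product state, a pair has $m=2$ with probability $|c_1|^4/2$. A triple has mean $d$ equal to $2|c_1|^4$, and has $d=3$ with probability $4|c_1|^6/9$. Therefore

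$$\mathcal W_0=\tfrac12\big[v_0-\tfrac12(v_0-v_2)|c_1|^4\big],\qquad\mathcal T=\tfrac16\big[\tau_0+(\tau_2-\tau_0)|c_1|^4+\tfrac49\tau|c_1|^6\big].$$

Expanding in $|c_0|^2$ gives

$$\gamma=\frac\lambda4(v_0-v_2)-\frac{\lambda^2}9(\tau_3-\tau_0).\tag{17}$$

The neglected terms change the linearized operator by a bounded operator of size $O(\lambda^3)$. The two frequencies of the block are already split at first order, so $1-\gamma$ is accurate to $O(\lambda^3)$.

## IV. Results

### A. Dipolar and contact solitons at any coupling

**Theorem 1.** Fix $N\ge2$ and $g>0$, and let $\sigma\to0$.

(i) In the MB theory, for all times,

$$|S_{\sigma,g}(t)-S_{0,g_*}(t)|\le C\varepsilon(1+|t|).$$

If the $k$th level of $H_{0,g}$ is simple, the $k$th levels of $H_{\sigma,g}$ and $H_{0,g_*}$ differ by $O(\varepsilon)$.

(ii) In the GPE, $S_{\sigma,g}(t)-S_{0,g}(t)=O(\varepsilon)$ on bounded time intervals. Each simple Bogoliubov frequency of the lowest odd stationary state also changes by $O(\varepsilon)$.

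Consequently, for a regular crossing,

$$\boxed{\begin{aligned}\Omega_{\rm MB}(\sigma,g)&=\Omega_{\rm MB}(0,\,g+\kappa\sigma g^2)+O(\sigma^2\ln(1/\sigma)),\\\Omega_{\rm MF}(\sigma,g)&=\Omega_{\rm MF}(0,\,g)+O(\sigma^2\ln(1/\sigma)).\end{aligned}}\tag{18}$$

For $N\ge3$ and small $g$, the same relations hold for $\omega_N$ and $\omega_{\rm MF}$.

*Proof of (i).* For functions in $Q$, the trace on $x_{ij}=r$ is Hölder continuous in $r$ with exponent $1/2$. The forms of $H$, $H_*$ and $H_{0,g}$ thus differ by $O(\sigma^{1/2})H_{\rm osc}$. By the min–max principle, their $k$th levels converge to one another and stay uniformly isolated.

Let $\Phi$ be the $k$th normalized eigenvector of $H_*$, with energy $E$. Expand $\Phi=\sum c_l\Psi_l$ in eigenvectors of $H$, with energies $E^{(l)}$. Lemma 1 gives $\|H^{-3/2}(H-E)\Phi\|\le C\varepsilon$. Since $|E^{(l)}-E|\ge cE^{(l)}$ for $l\ne k$,

$$|c_k|\,|E^{(k)}-E|\le C\varepsilon,\qquad\sum_{l\ne k}\frac{|c_l|^2}{E^{(l)}}\le C\varepsilon^2.$$

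We also have $\sum|c_l|^2E^{(l)}\le C$, so the Cauchy–Schwarz inequality gives $1-|c_k|^2\le C\varepsilon$. Hence $E^{(k)}-E=O(\varepsilon)$. With a suitable choice of phase, moreover,

$$|\langle\chi,\Psi_k-\Phi\rangle|\le C\varepsilon\|\chi\|_Q\quad\text{for all }\chi\in Q.\tag{19}$$

This applies in particular to the ground states.

The norm $\|H\Psi\|_Q$ is uniformly equivalent to the conserved norm $\|H^{3/2}\Psi\|$, and likewise for $H_*$. Differentiating in time and using Lemma 1, we get

$$|\langle e^{-iHt}\Psi,e^{-iH_*t}\Phi\rangle-\langle\Psi,\Phi\rangle|\le C\varepsilon|t|\,\|H\Psi\|_Q\|H_*\Phi\|_Q.\tag{20}$$

Now let $\Psi_t$ and $\Phi_t$ be the imprinted ground states evolved with $H$ and $H_*$. The difference of the signals is

$$\langle\Psi_t-\Phi_t,\hat f\Psi_t\rangle+\langle\hat f\Phi_t,\Psi_t-\Phi_t\rangle.$$

Put $\chi=e^{iHt}\hat f\Psi_t$. By Lemma 2, $\|H\chi\|_Q$ and $\|H_*\Phi_t\|_Q$ are bounded uniformly in $t$ and $\sigma$. By Eq. (20), the first term equals $\langle\Psi_{t=0}-\Phi_{t=0},\chi\rangle+O(\varepsilon|t|)$. This remaining scalar product is $O(\varepsilon)$, by Eq. (19) with the test function $U^{-1}\chi$. The second term is treated in the same way, with $H$ and $H_*$ exchanged.

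*Proof of (ii).* By Eq. (2), the Fourier transform of $V_\sigma$ satisfies

$$0\le1-\hat V(\sigma k)\le(1+k^2)\int_0^\infty\frac{\min(1,s\sigma^2)}{(1+s)^2}ds=(1+k^2)\,\sigma^2\ln(1+\sigma^{-2}).$$

For any function $n$, therefore,

$$\|V_\sigma*n-n\|\le C\varepsilon\|n\|_{(2)}.\tag{21}$$

Let $\psi_\sigma$ minimize the GPE energy $\mathcal E_\sigma$, either among all normalized functions or among odd ones. Choose it positive for $x>0$, and put $n_\sigma=\psi_\sigma^2$. The stationary equation bounds $\|H_{\rm osc}\psi_\sigma\|$ uniformly.

Within its class, $\psi_0$ is the isolated lowest eigenvector of $H_{\rm osc}+\lambda n_0$. Using this gap and $\mathcal E_\sigma[\psi_\sigma]\le\mathcal E_\sigma[\psi_0]$, we find

$$c\|\psi_\sigma-\psi_0\|^2\le\mathcal E_0[\psi_\sigma]-\mathcal E_0[\psi_0]\le\frac\lambda2\langle n_\sigma-n_0,(\delta-V_\sigma)*(n_\sigma+n_0)\rangle\le C\varepsilon\|\psi_\sigma-\psi_0\|.$$

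The stationary states thus differ by $O(\varepsilon)$. With Eq. (21), the two Bogoliubov operators differ by $O(\varepsilon)$ as maps from the domain of $H_{\rm osc}$ to $L^2$. Their simple eigenvalues then differ by $O(\varepsilon)$.

After imprinting, energy conservation bounds both solutions in $L^\infty$. The contact solution has bounded $\|\cdot\|_{(2)}$ on finite time intervals, by the usual persistence of regularity. By Eq. (21), the $L^2$ distance $D(t)$ between the solutions obeys $\dot D\le CD+C\varepsilon$, with $D(0)=O(\varepsilon)$. Gronwall's inequality completes (ii).

Finally, an $O(\varepsilon)$ change of the signal preserves a regular crossing and moves any zero in its window by $O(\varepsilon)$. This gives Eq. (18). ∎

Wherever the contact frequency is differentiable in $g$, the MB splitting is therefore

$$\Omega_{\rm MB}(\sigma,g)-\Omega_{\rm MB}(0,g)=\kappa\sigma g^2\,\partial_g\Omega_{\rm MB}(0,g)+o(\sigma).$$

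The GPE has no term of order $\sigma$. The missing term comes from pair correlations at distances of order $\sigma$, which a product state cannot describe.

### B. Many-body and mean-field frequencies at weak coupling

Subtracting Eq. (15) at $L=N-1$ from its value at $L=N$, and using Eqs. (16) and (17), proves our second result.

**Theorem 2.** For every fixed $N\ge3$ and $\sigma\ge0$, as $g\to0$,

$$\boxed{\begin{aligned}\omega_N&=1-\frac{v_0-v_2}4\,gN+g^2N\big[(N-1)A+B_N\big]+O(g^3),\\\omega_{\rm MF}&=1-\frac{v_0-v_2}4\,g(N-1)+g^2(N-1)^2A+O(g^3),\end{aligned}}\tag{22}$$

where

$$A=\frac{\tau_3-\tau_0}9,\qquad B_N=\frac{u_2-u_0}4-\frac{\tau_2-\tau_0}6+\frac\tau{27}\Big(\frac{6w_3}{w_1}-\frac{2w_2}{w_0}-1\Big).$$

The error of the mean field is thus

$$\omega_N-\omega_{\rm MF}=-\frac{v_0-v_2}4\,g+g^2\big[(N-1)A+NB_N\big]+O(g^3).$$

The terms of highest order in $N$ in Eq. (22) agree, although they were derived separately.

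For contact interactions, the Appendix gives $v_0-v_2=1/(2\sqrt{2\pi})$ and, with $\ell=\ln(8-4\sqrt3)$,

$$A=\frac{285-164\sqrt3+162\ell}{768\pi}\approx0.00505,\qquad\tau=\frac{3(639-380\sqrt3-18\ell)}{256\pi}\approx-0.0762,$$

$$\lim_{N\to\infty}B_N=\frac{61+12\ln2-36\sqrt3-30\ell}{128\pi}\approx0.01215.$$

Using $\lambda=gN$ in the GPE would repair the first-order error. It would leave the second-order error $g^2N(B_N-A)$, which is positive for large $N$.

Theorems 1 and 2 together fix the sign of the splitting. For every $N\ge3$ and every sufficiently small fixed $g>0$, as $\sigma\to0$,

$$\omega_N(\sigma,g)-\omega_N(0,g)=-\kappa\sigma g^2\Big[\frac N{8\sqrt{2\pi}}+O(g)\Big]+O(\varepsilon).\tag{23}$$

The dipolar soliton is slower, and the MB splitting exceeds the MF one by a factor at least of order $1/[\sigma\ln(1/\sigma)]$.

Terms of order $\varepsilon$ do occur. Equation (11) gives

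$$v_0-v_2=\frac1{2\sqrt{2\pi}}\int_0^\infty\frac{4a^{-3/2}-3a^{-5/2}}{(1+s)^2}\,ds=\frac{1+3\varepsilon+O(\sigma^2)}{2\sqrt{2\pi}}.$$

### C. Relation to the six-atom study

For $N=6$, Eq. (13) gives $324\,(w_0,w_1,w_2,w_3)=(155,84,45,20)$. For contact interactions,

$$\omega_6\approx1-0.2992g+0.2268g^2,\qquad\omega_{\rm MF}\approx1-0.2493g+0.1262g^2.$$

At $g=0.3$ these truncations are $0.931$ and $0.937$. Reference [9] reports $0.94$ for an imprinted dipolar soliton of finite amplitude at this coupling.

The direction of the splitting seen there agrees with Eq. (23). At $\sigma=0.1$ and $g=0.3$, however, $g_*$ exceeds $g$ by only about 3%. Our asymptotic results do not certify the size of the splitting reported at those parameters.

Reference [9] offered two explanations for its findings. The first, that rapidly varying oscillator states resolve the potential, agrees with the mechanism of Lemma 1. The second, a jump in depletion caused by imprinting, cannot occur in the exact model. The operator $U$ conjugates the one-particle density matrix by a unitary, so it leaves the natural occupations unchanged.

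That work also found no eigenstate approaching $|0,N,0,\ldots\rangle$ as $g\to0$. The soliton eigenstate $e_N$ has weight $w_0$ in this Fock state, and $w_0\to1/2$ for large $N$. The remaining weight belongs to center-of-mass excitations of the other states $e_L$.

## V. Conclusions

The mean field misses the leading difference between dipolar and contact dark solitons. For every atom number and repulsive coupling, the exact dynamics contains a shift $\kappa\sigma g^2$ of the coupling that is absent from the GPE. All remaining corrections are $O(\sigma^2\ln(1/\sigma))$ in both theories. At weak coupling, Eq. (22) gives both frequencies through second order for all $N\ge3$, and Eq. (23) proves that the dipolar soliton is slower for small $\sigma$.

Our error bounds are not uniform in $N$. The law for the imprinted density is unconditional, but converting it to a frequency requires a regular crossing. We have proved the sign of the splitting only for small oscillations at weak coupling. For an imprinted soliton, it is the sign of $\partial_g\Omega_{\rm MB}$, which Ref. [9] found numerically to be negative.

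## Appendix: Evaluation of the constants

*Dipolar potential.* Equation (2) follows by differentiating

$$\int_0^\infty\frac{e^{-r^2/2s}}{\sqrt{2\pi s}}\frac{ds}{s+b}=\sqrt{\frac\pi{2b}}\,e^{r^2/2b}\,{\rm erfc}\frac{|r|}{\sqrt{2b}}$$

with respect to $b$ at $b=1$.

In the definition of $\kappa$, the difference $r-r'$ is Gaussian with variance $s+s'$, where $s$ and $s'$ are independent with density $(1+s)^{-2}$. The probability that $s+s'>x$ is $2/(x+2)+2\ln(1+x)/(x+2)^2$. Hence

$$\kappa=\frac1{\sqrt{2\pi}}\int_0^\infty\Big[\frac2{y^2+2}+\frac{2\ln(1+y^2)}{(y^2+2)^2}\Big]dy.$$

The closed form follows on differentiating $\int_0^\infty\ln(1+y^2)\,dy/(y^2+b^2)=(\pi/b)\ln(1+b)$ at $b=\sqrt2$.

*Two-body contact constants.* Here $v_{m'm}=\phi_{m'}(0)\phi_m(0)/\sqrt2$ and $\phi_{2j}(0)^2=b_j/\sqrt\pi$, where $\sum b_jx^j=(1-x)^{-1/2}$. Thus $v_0=2v_2=(2\pi)^{-1/2}$, and

$$u_0=-\frac1{4\pi}\sum_{j\ge1}\frac{b_j}j=-\frac{\ln2}{2\pi},\qquad u_2=-\frac1{8\pi}\sum_{j\ne1}\frac{b_j}{j-1}=\frac{1-2\ln2}{16\pi}.$$

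*Three-body contact constants.* In the relative plane, the lines $x_1=x_2$ and $x_1=x_3$ have symmetry-related directions at an angle of $120^\circ$. Along either line, $X_d=\pi^{-1/2}e^{-\eta^2/2}\pi_d(\eta)$, with $\pi_0=1$, $\pi_2=\eta^2-1$ and $\pi_3=\eta^3/\sqrt3$.

Put $y=q^2/4$ and $D=1-y$. Mehler's kernel gives

$$K_d=\sum_Mq^M\langle X_d|\delta(x_{13})\mathcal P_M\delta(x_{12})|X_d\rangle=\frac{\langle\pi_d(\eta)\pi_d(\eta')\rangle}{2\pi\sqrt D}.$$

The average is over centered Gaussian variables with variance $(1-4y)/2D$ and correlation coefficient $-q/2$. Therefore $2\pi K_0=R_0$, $2\pi K_2=R_2$ and $2\pi K_3=-qR_3/2$, where

$$R_0=D^{-1/2},\qquad R_2=\frac{(1+2y)^2+2y(1-4y)^2}{4D^{5/2}},\qquad R_3=\frac{(1-4y)^3(3+2y)}{8D^{7/2}}.$$

For a series $R=\sum r_jy^j$, define

$$I[R]=\int_0^{1/4}\frac{R(y)-R(0)}y\,dy,\qquad\mathcal J[R]=\sum_{j\ne1}\frac{4^{1-j}r_j}{j-1}=R'(0)-4R(\tfrac14)+I[R'].$$

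Equation (14) becomes

$$\tau_0=-\frac3{2\pi}I[R_0],\qquad\tau_2=-\frac3{8\pi}\mathcal J[R_2],\qquad\tau_3=\frac3{16\pi}\mathcal J[R_3].$$

We have $R_2(\frac14)=2/\sqrt3$, $R_3(\frac14)=0$, and

$$R_2'=4D^{-1/2}+\tfrac{21}2D^{-3/2}-\tfrac{117}4D^{-5/2}+\tfrac{135}8D^{-7/2},$$

$$R_3'=8D^{-1/2}+38D^{-3/2}-\tfrac{351}2D^{-5/2}+\tfrac{1485}8D^{-7/2}-\tfrac{945}{16}D^{-9/2}.$$

All the integrals follow from $I[D^{-1/2}]=2\ell$ and $I[D^{-\nu-1}]=I[D^{-\nu}]+[(4/3)^\nu-1]/\nu$. The result is

$$\tau_0=-\frac{3\ell}\pi,\qquad\tau_2=\frac{3(36\sqrt3-59-34\ell)}{64\pi},\qquad\tau_3=\frac{3(285-164\sqrt3-94\ell)}{256\pi}.$$
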